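# Inequivalent Generalized Cluster Structures on the Drinfeld Double of $GL_n$: A Valuation-Theoretic Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uniqueness of generalized cluster structures on the Drinfeld double of $GL_n$. Gekhtman, Shapiro, and Vainshtein constructed two such structures with the same Poisson bracket and the same frozen variables, and showed that they are inequivalent for $n=4$. We prove that they are inequivalent for all $n\ge4$. Once the frozen minors are inverted, we obtain infinitely many pairwise inequivalent structures, both on the double and on the dual group. The proofs use a valuation that is nonnegative on all cluster variables, and need no explicit mutation sequences.

## 1. Introduction

A natural question about a cluster structure on a variety is whether it is unique. Such structures are often found by starting from a Poisson bracket and a collection of frozen variables, and Keel asked whether two different regular cluster structures can share both (see [GSV22b, §1]). Two seeds can be shown to be equivalent by exhibiting a mutation sequence. To show that they are inequivalent, one has to control an infinite mutation class.

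Zhou found two inequivalent cluster structures on a variety associated with the once-punctured torus [Zho20]. In Lie theory, the question arises on the Drinfeld double $D(GL_n)=GL_n\times GL_n$. Gekhtman, Shapiro, and Vainshtein first constructed a seed $\Sigma_n$ from Krylov determinants [GSV16, GSV18], and later a seed $\bar\Sigma_n$ from periodic staircase matrices [GSV22a, GSV22b]. Both define complete generalized cluster structures compatible with the standard bracket, and they have the same frozen variables. The same holds for the pullback $\Sigma_n^\tau$ of $\Sigma_n$ along $\tau(X,Y)=(Y^T,X^T)$.

In [GSV22b], Keel's question is answered by showing that $\bar\Sigma_4$ and $\Sigma_4^\tau$ are inequivalent. The proof reduces the comparison to three vertices and is specific to $n=4$. To our knowledge, the problem has remained open for every $n\ge5$.

We settle it for all $n$ at once. Let $D^\circ\subseteq D(GL_n)$ be the open set on which the frozen minors do not vanish. Let $\mathcal A(\Sigma)$ be the generalized cluster algebra of a seed $\Sigma$, with the frozen minors inverted. Mutation-equivalent seeds have the same algebra.

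**Theorem 1.1.** *Let $n\ge4$.*

1. *The algebras $\mathcal A(\Sigma_n)$, $\mathcal A(\Sigma_n^\tau)$, and $\mathcal A(\bar\Sigma_n)$ are pairwise distinct. In particular, no two of the three seeds are mutation equivalent.*
2. *The algebra $\mathcal A(\Sigma_n)$ contains no matrix entry $y_{ij}$ with $j<n$. In particular, it is strictly smaller than its upper cluster algebra.*

In fact, uniqueness fails much more strongly.

**Theorem 1.2.** *Let $n\ge4$. There is a Poisson automorphism $\psi$ of $D^\circ$, fixing every frozen variable, such that the algebras $\mathcal A(\Sigma_n\circ\psi^m)$ with $m\in\mathbb Z$ are pairwise distinct. Thus $D^\circ$ carries infinitely many pairwise inequivalent regular complete generalized cluster structures with the same compatible bracket and the same frozen variables.*

The analogue for the dual Poisson–Lie group is Theorem 6.1.

The seed $\Sigma_n$ contains a subseed of rank three in which all cluster variables have positive degree for a suitable grading. Gradings of this kind go back to the treatment of the Markov quiver in [BFZ05]. Ours does not extend to a grading of the whole algebra. We show that it nevertheless extends to a nonnegative *valuation* (Theorem 3.2). The proof adapts the restriction of mutation sequences to subquivers, due to Muller [Mul16] and to Cao and Li [CL20], by carrying it out near an arbitrary point of the scattering diagram.

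In Section 4 we realize the valuation by an explicit curve in the double, along which variables of the other seeds have poles. Section 5 constructs $\psi$.

## 2. Preliminaries

We work over $\mathbb C$. We write $[i,j]$ for an interval of integers and $[b]_+=\max\{b,0\}$. The submatrix of $X$ with rows $I$ and columns $J$ is $X_I^J$.

### 2.1. Generalized Cluster Structures

We follow [CS14, GSV18]. A seed has mutable variables $x_1,\dots,x_N$, some frozen variables, a skew-symmetrizable $N\times N$ matrix $B=(b_{ki})$, and multiplicities $d_k\ge1$ dividing the $k$-th row of $B$. If the seed is given by a quiver, then $b_{ki}$ is $d_k$ times the signed number of arrows $k\to i$.

Mutation in direction $k$ changes $B$ by the usual rule and replaces $x_k$ by $x_k'$, where
$$
x_kx_k'=\sum_{r=0}^{d_k}p_{kr}\prod_{i=1}^N x_i^{\left(r[b_{ki}]_++(d_k-r)[-b_{ki}]_+\right)/d_k}. \tag{2.1}
$$
In every seed, the $p_{kr}$ are monomials in the frozen variables. By the Laurent phenomenon, each cluster variable is a Laurent polynomial in $x_1,\dots,x_N$ whose coefficients are polynomials in the frozen variables.

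Fix a ground ring $\mathbb A$, obtained from the polynomial ring in the frozen variables by inverting some of them. The *generalized cluster algebra* is the $\mathbb A$-algebra generated by all cluster variables. The *upper cluster algebra* is the intersection of the Laurent polynomial rings over $\mathbb A$ of all clusters. A structure on a variety is *regular* if all cluster variables are regular functions, and *complete* if the upper cluster algebra is the coordinate ring.

We index seeds by the vertices of the $N$-regular tree $\mathbb T$, with initial vertex $t_0$. A *tropical point* is a family of vectors $a(t)\in\mathbb R^N$ such that, along an edge from $t$ to $t'$ with label $k$, only the $k$-th coordinate changes and
$$
a_k(t)+a_k(t')=\min\Big\{\sum_i[b_{ki}]_+a_i(t),\ \sum_i[-b_{ki}]_+a_i(t)\Big\}. \tag{2.2}
$$
Here $B_t=(b_{ki})$. A tropical point is determined by $a(t_0)$, which can be arbitrary.

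**Lemma 2.1.** *Let $\mathsf v$ be the monomial valuation that gives weight $a_i(t_0)$ to $x_i$ and weight $0$ to the frozen variables. Then $\mathsf v$ takes the value $a_i(t)$ on the $i$-th cluster variable at $t$.*

*Proof.* Every cluster variable is a quotient of polynomials with nonnegative coefficients in the initial variables. On such quotients, the valuation of a sum is the minimum of the valuations. In (2.1), the valuation of the $r$-th term is an affine function of $r$, so the minimum is attained at $r=0$ or $r=d_k$. This gives (2.2). ∎

### 2.2. The Drinfeld Double

From now on $n\ge4$. For $(X,Y)\in D(GL_n)$ put $U=X^{-1}Y$, and let $e_1,\dots,e_n$ be the standard basis. For $k,l\ge1$ with $k+l\le n$, define
$$
\Phi_{kl}(U)=\big[\,e_{n-k+1},\dots,e_n,\ Ue_{n-l+1},\dots,Ue_n,\ U^2e_n,\dots,U^{n-k-l+1}e_n\,\big].
$$
Up to signs, which play no role here, the variables of $\Sigma_n$ are the following [GSV16].

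- $g_{ij}=\det X_{[i,n]}^{[j,j+n-i]}$ for $j\le i$, and $h_{ij}=\det Y_{[i,i+n-j]}^{[j,n]}$ for $i\le j$.
- $f_{kl}=\det\big[X^{[n-k+1,n]}\ \ Y^{[n-l+1,n]}\big]_{[n-k-l+1,n]}$ for $k,l\ge1$ with $k+l\le n-1$.
- $\varphi_{kl}=(\det X)^{n-k-l+1}\det\Phi_{kl}(U)$.
- The coefficients $c_1,\dots,c_{n-1}$ of $\lambda,\dots,\lambda^{n-1}$ in $\det(X+\lambda Y)$.

The frozen variables are the $c_r$ and the *frozen minors* $g_{i1}$, $h_{1j}$. We take $\mathbb A=\mathbb C[g_{i1}^{\pm1},h_{1j}^{\pm1},c_r]$. This ring is preserved by $\tau$.

We need only one piece of the quiver, described in [GSV16, §5]. The vertex $\varphi_{11}$ has multiplicity $n$, all others have multiplicity $1$, and the full subquiver on $\varphi_{11},\varphi_{21},\varphi_{12}$ is the oriented triangle
$$
\varphi_{11}\to\varphi_{21}\rightrightarrows\varphi_{12}\to\varphi_{11}. \tag{2.3}
$$

The structure defined by $\Sigma_n$ is regular, complete, and compatible with the standard bracket [GSV16, GSV18]. It remains complete on $D^\circ$ over $\mathbb A$. Indeed, an upper cluster algebra that is a Krull domain is already the intersection of finitely many of its Laurent polynomial rings [PS26, Lemma 3.2], and finite intersections commute with localization.

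About $\bar\Sigma_n$ we need only that one of its cluster variables is the determinant $\bar\varphi$ of the block matrix
$$
\begin{pmatrix}Y'&&\\ X'&\ddots&\\ &\ddots&Y'\\ &&X'\end{pmatrix},\qquad X'=X_{[2,n]},\quad Y'=Y_{[2,n]},
$$
with $n$ block rows and $n-1$ block columns [GSV22b, §3.1].

For a vector $x$ and a covector $\xi$, let
$$
\Delta_U(x)=\det[x,Ux,\dots,U^{n-1}x],
$$
and let $\Delta_U^*(\xi)$ be the determinant with rows $\xi,\xi U,\dots,\xi U^{n-1}$. We call $x$ or $\xi$ *cyclic* if the corresponding determinant is nonzero.

**Lemma 2.2.** *Up to signs,*
$$
\begin{aligned}
\varphi_{11}&=(\det X)^{n-1}\Delta_U(e_n), & \bar\varphi&=(\det X)^{n}\Delta_U(X^{-1}e_1),\\
\varphi_{11}\circ\tau&=(\det X)^{n-2}\Delta_U^*(e_n^TX), & \bar\varphi\circ\tau&=(\det X)^{n-1}\Delta^*_U(e_1^T).
\end{aligned}
$$

*Proof.* The first formula is the definition. Put $W=YX^{-1}=XUX^{-1}$.

In the block matrix, replace $X',Y'$ by $X,Y$. For each block row, append a column that equals $e_1$ in that block and zero elsewhere. This changes the determinant at most by a sign. Multiplying each original block column on the right by $X^{-1}$ turns the blocks $X,Y$ into $1,W$. Now eliminate the blocks $W$ from the bottom up. The first block row becomes $e_1,-We_1,W^2e_1,\dots$ in the appended columns and zero elsewhere. Hence $\bar\varphi=\pm(\det X)^{n-1}\Delta_W(e_1)$, which gives the second formula.

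The map $\tau$ replaces $U$ by $(W^{-1})^T$ and $W$ by $(U^{-1})^T$. The other two formulas follow from $\Delta^*_{U^{-1}}=\pm(\det U)^{1-n}\Delta_U^*$ and $\Delta_W^*(\xi)=(\det X)^{-1}\Delta_U^*(\xi X)$. ∎

### 2.3. Mutation Maps

Consider an edge from $t$ to $t'$ with label $k$, and a sign $\epsilon$. Define linear maps $E_\epsilon$ and $F_\epsilon$ of $\mathbb R^N$ by
$$
\begin{aligned}
(E_\epsilon g)_k&=-g_k, & (E_\epsilon g)_j&=g_j+[\epsilon b_{jk}]_+g_k,\\
(F_\epsilon a)_k&=-a_k+\textstyle\sum_i[-\epsilon b_{ki}]_+a_i, & (F_\epsilon a)_j&=a_j,
\end{aligned}
$$
for $j\ne k$. Choose $\sigma_i>0$ with $\sigma_ib_{ij}=-\sigma_jb_{ji}$, and put $\langle g,a\rangle=\sum_i\sigma_ig_ia_i$. Direct substitution gives, for both signs,
$$
B_{t'}=E_\epsilon B_tF_\epsilon,\qquad F_\epsilon^2=1,\qquad \langle E_\epsilon g,F_\epsilon a\rangle=\langle g,a\rangle. \tag{2.4}
$$

The *mutation map* $\eta_{t',t}$ sends $g$ to $E_\epsilon g$ whenever $\epsilon g_k\ge0$. It is a piecewise linear homeomorphism with inverse $\eta_{t,t'}$. Composing along paths defines $\eta_{s,t}$ for all $s,t\in\mathbb T$.

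We use the following consequence of the work of Gross, Hacking, Keel, and Kontsevich.

**Theorem 2.3** ([GHKK18, Theorems 1.12 and 1.24]; see also [Rea20, §4]). *For all $s,t\in\mathbb T$ and $k\in[1,N]$, the set $\{g:\eta_{s,t}(g)_k=0\}$ is contained in a countable union of linear hyperplanes whose normal vectors have nonnegative entries.*

Indeed, after adding principal coefficients, each vertex of $\mathbb T$ carries a cluster scattering diagram. Its walls have nonnegative integral normal vectors, and its support contains the coordinate hyperplanes. The mutation maps identify the minimal supports at different vertices. (The exchange matrix of [GHKK18] is the transpose of ours.)

## 3. Nonnegative Tropical Points

In this section we show that a nonnegative grading of a subseed gives a nonnegative valuation on the whole algebra (Theorem 3.2). We then apply this to the triangle (2.3).

### 3.1. Linearized Mutation Maps

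Fix a tropical point $a$ and put $\theta(t)=B_ta(t)$. Along an edge with label $k$, equation (2.2) says that $a(t')=F_\epsilon a(t)$ whenever $\epsilon\theta_k(t)\ge0$. By (2.4), it follows that $\theta(s)=\eta_{s,t}(\theta(t))$ for all $s,t$.

Define $\delta_{s,t}\colon\mathbb R^N\to\mathbb R^N$ by
$$
\eta_{s,t}(\theta(t)+\lambda g)=\theta(s)+\lambda\,\delta_{s,t}(g)\qquad\text{for all small }\lambda>0.
$$
These maps compose along paths. For a single edge, $\delta_{t',t}$ equals $E_\epsilon$ if $\epsilon\theta_k(t)>0$, and it equals $\eta_{t',t}$ if $\theta_k(t)=0$. Let $O=\mathbb R_{\ge0}^N$.

**Lemma 3.1.** *Let $s,t\in\mathbb T$.*

1. *We have $\langle\delta_{s,t}(g),a(s)\rangle=\langle g,a(t)\rangle$ for all $g$.*
2. *If $\theta_k(s)=0$, then $\delta_{s,t}(g)_k$ is nonzero and of constant sign on the interior of $O$.*
3. *On $O$, the map $\delta_{s,t}$ agrees with an invertible linear map.*

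*Proof.* (1) It suffices to treat one edge. We have $\delta_{t',t}(g)=E_\epsilon g$ for a sign with $\epsilon\theta_k(t)\ge0$. For this sign $a(t')=F_\epsilon a(t)$, so (2.4) applies.

(2) Suppose $\delta_{s,t}(g)_k=0$, where all entries of $g$ are positive. Then $\eta_{s,t}(\theta(t)+\lambda g)_k=0$ for uncountably many $\lambda$. By Theorem 2.3, two of the points $\theta(t)+\lambda g$ lie on one hyperplane with a nonnegative normal vector. This normal vector is then orthogonal to $g$, which is impossible. The sign is constant by continuity.

(3) At each edge of the path from $t$ to $s$, the sign $\epsilon$ is determined by $\theta$ or, by (2), is the same for all interior points of $O$. ∎

**Theorem 3.2.** *Let $S\subseteq[1,N]$, and let $\mathbb T_S$ consist of the vertices joined to $t_0$ by edges with labels in $S$. Suppose that*

1. *$a(t_0)$ is supported on $S$,*
2. *$\theta_k(t_0)=0$ for all $k\in S$, and*
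3. *$a(s)\in O$ for all $s\in\mathbb T_S$.*

*Then $a(t)\in O$ for all $t\in\mathbb T$.*

*Proof.* For $s\in\mathbb T_S$, the vector $a(s)$ is supported on $S$, and $\theta(s)=\theta(t_0)$. Let $\pi\colon\mathbb R^N\to\mathbb R^S$ be the projection. We claim:

> For every $t\in\mathbb T$ there exists $s\in\mathbb T_S$ with $\pi\delta_{s,t}(O)\subseteq\mathbb R^S_{\ge0}$.

The claim implies the theorem. For $g\in O$, Lemma 3.1(1) gives $\langle g,a(t)\rangle=\langle\delta_{s,t}(g),a(s)\rangle\ge0$.

We prove the claim by induction on the distance from $t_0$. For $t=t_0$, take $s=t_0$. Suppose that $s$ works for $t$, and let $t'$ be joined to $t$ by an edge with label $j$. The map $\delta_{t,t'}$ fixes the facet $O_j=\{g\in O:g_j=0\}$ pointwise. Therefore
$$
Z:=\pi\delta_{s,t'}(O_j)=\pi\delta_{s,t}(O_j)\subseteq\mathbb R_{\ge0}^S .
$$
By Lemma 3.1(3), the set $Z$ is a convex cone of dimension at least $|S|-1$.

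By Lemma 3.1(2), each coordinate is either nonnegative or nonpositive on all of $\pi\delta_{s,t'}(O)$. If all coordinates are nonnegative, then $s$ also works for $t'$.

Otherwise some coordinate $k\in S$ is nonpositive, and so it vanishes on $Z$. Then $Z$ spans the $k$-th coordinate hyperplane of $\mathbb R^S$. Hence $Z$ contains a point $\zeta$ with $\zeta_i>0$ for all $i\ne k$.

Let $s'$ be the neighbor of $s$ in direction $k$. The map $\delta_{s',s}$ negates the $k$-th coordinate and fixes every vector whose $k$-th coordinate is zero. So $\pi\delta_{s',t'}(O)$ has nonnegative $k$-th coordinate and contains $\zeta$. By Lemma 3.1(2), its other coordinates are nonnegative as well. Thus $s'$ works for $t'$. ∎

### 3.2. The Triangle

With its vertices in the order $\varphi_{11},\varphi_{21},\varphi_{12}$, the triangle (2.3) has the exchange matrix
$$
B_\triangle=\begin{pmatrix}0&n&-n\\-1&0&2\\1&-2&0\end{pmatrix},
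$$
whose kernel contains $(2,1,1)$. The next lemma is a case of the well-known analysis of mutation-cyclic matrices of rank three; compare [BBH11].

**Lemma 3.3.** *For $n\ge4$, the tropical point of $B_\triangle$ with initial value $(2,1,1)$ has positive entries in every seed.*

*Proof.* Call a $3\times3$ exchange matrix *cyclic* if $b_{12},b_{23},b_{31}$ are nonzero and have the same sign. Put $\omega_i=\sqrt{|b_{jk}b_{kj}|}$, where $\{i,j,k\}=\{1,2,3\}$. If the matrix is cyclic and $\omega_j\omega_k>\omega_i$, then its mutation at $i$ is cyclic, and $\omega_i$ is replaced by $\omega_j\omega_k-\omega_i$.

Suppose $\omega_i=2\cosh\alpha_i$ for real numbers with $\alpha_1+\alpha_2+\alpha_3=0$. Then
$$
\omega_j\omega_k-\omega_i=2\cosh(\alpha_j-\alpha_k)>0,
$$
and the new triple has the same form, with parameters $\alpha_k-\alpha_j,\ \alpha_j,\ -\alpha_k$. The initial triple $(2,\sqrt n,\sqrt n)$ has this form because $n\ge4$. So all matrices in the mutation class are cyclic.

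Since $\theta(t_0)=0$, we have $a(t)\in\ker B_t$ for all $t$. Each row of a cyclic matrix has one positive and one negative entry. Hence the three entries of a kernel vector have the same sign. A mutation changes only one entry of $a(t)$, so all entries stay positive. ∎

We write $\operatorname{ord}$ for the order of a Laurent series in $z$.

**Corollary 3.4.** *Consider a point of $D(GL_n)$ over $\mathbb C((z))$ at which*

- *$\varphi_{11},\varphi_{21},\varphi_{12}$ have orders $2,1,1$,*
- *$c_1,\dots,c_{n-1}$ have nonnegative order, and*
- *all other variables of $\Sigma_n$ have order $0$.*

*Then every element of $\mathcal A(\Sigma_n)$ has nonnegative order at this point.*

*Proof.* Extend $(2,1,1)$ by zeros to $a(t_0)$. By Lemma 3.3 and Theorem 3.2, this tropical point is nonnegative. By Lemma 2.1, the corresponding valuation $\mathsf v$ is nonnegative on $\mathcal A(\Sigma_n)$.

Thus an element of $\mathcal A(\Sigma_n)$ is a linear combination of Laurent monomials of nonnegative weight in the initial variables. The $c_r$ occur in them with nonnegative exponents. Each such monomial has nonnegative order. ∎

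## 4. A Curve in the Double

In this section we construct a point as in Corollary 3.4 and prove Theorem 1.1.

Let $V=K\oplus K'$, where $K$ has a basis $u_0,\dots,u_{n-3}$ and $K'$ has a basis $w_0,w_1$. Stars denote the dual basis. Define operators on $V$ by the following table.

| | $u_j$ for $j<n-3$ | $u_{n-3}$ | $w_0$ | $w_1$ |
|---|---|---|---|---|
| $C_z$ | $u_{j+1}$ | $u_0+zw_0$ | $w_1$ | $w_0$ |
| $U_z$ | $u_{j+1}$ | $u_0+zw_0$ | $w_1$ | $w_0+z^{-1}u_1$ |

Let $\gamma_z$ act by $1$ on $K$ and by $z$ on $K'$. Since $n\ge4$, we have $C_zu_0=u_1$, and
$$
U_zx=C_zx+z^{-1}w_1^*(x)\,C_zu_0,\qquad U_z=\gamma_zU_1\gamma_z^{-1}. \tag{4.1}
$$
The operator $C_0$ is invertible, and $\det U_z=\det C_z=\det C_0$.

Complete $e_n:=u_0$ to a basis $e_1,\dots,e_n$, and use this basis to identify $V$ with $\mathbb C^n$. Choose a constant matrix $X\in GL_n$ and put $Y_z=XU_z$. The possible choices of $(e_1,\dots,e_{n-1},X)$ form an irreducible variety. Below we impose finitely many nonempty open conditions on them, and call a choice *generic* if it satisfies all of these.

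**Lemma 4.1.** *For a generic choice, the point $(X,Y_z)$ satisfies the hypotheses of Corollary 3.4.*

*Proof.* The $c_r$ are constant in $z$, because $U_z$ is conjugate to $U_1$.

All other variables take the same values at $(X,Y_z)$ and at $(X,XC_z)$. Indeed, by (4.1), the matrix $Y_z$ arises from $XC_z$ by adding multiples of the last column to the other columns. This does not change $g_{ij}$, $h_{ij}$, or $f_{kl}$. Moreover, $U_z^je_n-C_z^je_n$ lies in the span of $C_ze_n,\dots,C_z^{j-1}e_n$, so the $\varphi_{kl}$ do not change either.

We have $C_z^je_n=u_j$ for $j\le n-3$, and
$$
C_z^{n-2}e_n=u_0+zw_0,\qquad C_z^{n-1}e_n=u_1+zw_1.
$$
Up to nonzero constants, it follows that
$$
\varphi_{11}=z^2,\qquad\varphi_{21}=z\,w_1^*(e_{n-1}),\qquad\varphi_{12}=z\,w_0^*(e_{n-1}).
$$
Generically, these have orders $2,1,1$. It remains to show that the other variables are generically nonzero at $(X,XC_0)$.

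Let $k+l\ge4$. Put $r=n-k-l+1\le n-3$ and $x_i=e_{n-i+1}$. The columns of $\Phi_{kl}(C_0)$ are
$$
u_0,\dots,u_r,\qquad x_2,\dots,x_k,\qquad C_0x_2,\dots,C_0x_l .
$$
Among the remaining $k+l-2$ basis vectors $w_0,w_1,u_{r+1},\dots,u_{n-3}$, there are $\lfloor(k+l-2)/2\rfloor\ge\min\{k,l\}-1$ disjoint pairs of the form $(x,C_0x)$, namely $(w_0,w_1)$, $(u_{r+1},u_{r+2})$, and so on. Use these for the pairs $(x_i,C_0x_i)$ with $2\le i\le\min\{k,l\}$. The other $|k-l|$ columns can be prescribed freely, so we take them to be the unused basis vectors. Hence $\det\Phi_{kl}(C_0)$ is a nonzero polynomial in the $x_i$.

In particular, $\Phi_{k,n-k}(C_0)$ is generically invertible. So the vectors
$$
e_{n-k+1},\dots,e_n,\ C_0e_{n-l+1},\dots,C_0e_n \tag{4.2}
$$
are linearly independent whenever $k+l\le n$. Therefore $f_{kl}\ne0$ for generic $X$. The $g_{ij}$ and $h_{ij}$ are minors of $X$ and of $XC_0$, so they are generically nonzero too. ∎

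Call a vector *good* if its $K'$-component is cyclic for $U_1$. Call a covector *good* if its restriction to $K$, extended by zero on $K'$, is cyclic for $U_1$. Both conditions are open.

**Lemma 4.2.**

1. *The vector $w_0$ and the covector $u_{n-3}^*$ are good.*
2. *If $x(z)=x+O(z)$ with $x$ good, then $\operatorname{ord}\Delta_{U_z}(x(z))=2-n$.*
3. *If $\xi$ is a good covector, then $\operatorname{ord}\Delta^*_{U_z}(\xi)=-2$.*

*Proof.* (1) A $U_1$-invariant subspace containing $w_0$ successively contains $w_1,u_1,\dots,u_{n-3},u_0$. An invariant space of covectors containing $u_{n-3}^*$ successively contains
$$
u_{n-3}^*,\ \dots,\ u_1^*,\quad u_0^*+w_1^*,\quad w_0^*,\quad w_1^*.
$$

(2) By (4.1) and $\det\gamma_z=z^2$,
$$
\Delta_{U_z}(x(z))=z^{2-n}\,\Delta_{U_1}\big(z\gamma_z^{-1}x(z)\big).
$$
At $z=0$, the last argument is the $K'$-component of $x$.

(3) Similarly, $\Delta_{U_z}^*(\xi)=z^{-2}\Delta_{U_1}^*(\xi\gamma_z)$. At $z=0$, the covector $\xi\gamma_z$ agrees with $\xi$ on $K$ and vanishes on $K'$. ∎

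*Proof of Theorem 1.1.* The vector $X^{-1}e_1$ and the covector $e_n^TX$ range over all nonzero vectors and covectors, so they are generically good. The covector $e_1^T$ ranges over the nonzero covectors that vanish on $u_0$. These include $u_{n-3}^*$, so $e_1^T$ is generically good as well. By Lemmas 2.2 and 4.2, at the point $(X,Y_z)$ we have
$$
\operatorname{ord}\bar\varphi=2-n,\qquad\operatorname{ord}(\varphi_{11}\circ\tau)=\operatorname{ord}(\bar\varphi\circ\tau)=-2.
$$
By Corollary 3.4 and Lemma 4.1, none of these three functions lies in $\mathcal A(\Sigma_n)$.

The first two show that $\mathcal A(\Sigma_n)$ differs from $\mathcal A(\bar\Sigma_n)$ and from $\mathcal A(\Sigma_n^\tau)$. Applying the involution $\tau$ to the third gives $\bar\varphi\notin\mathcal A(\Sigma_n^\tau)$. This proves (1).

For $j<n$, equation (4.1) gives $y_{ij}=z^{-1}w_1^*(e_j)\,(Xu_1)_i+O(1)$. Generically this has order $-1$, which proves (2). ∎

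## 5. A Poisson Automorphism

In this section we construct $\psi$ and prove Theorem 1.2. As with Goldman's description of twist flows on character varieties [Gol86], the automorphism is the time-one map of a Hamiltonian flow.

Let $I=\{1,2\}$ and $J=\{n-1,n\}$, and put
$$
P=(X^{-1})_J^I,\qquad Q=Y_I^J .
$$
Then $\det P=\pm g_{31}/g_{11}$ and $\det Q=h_{1,n-1}$ are units on $D^\circ$. Define
$$
G=\operatorname{diag}(QP,1_{n-2}),\qquad H=\operatorname{diag}(1_{n-2},PQ),\qquad \psi(X,Y)=(G^{-1}XH,\ G^{-1}YH).
$$

**Proposition 5.1.** *The map $\psi$ is a Poisson automorphism of $D^\circ$. It fixes $P$, $Q$, and all frozen variables.*

*Proof.* Define gradients by $df=\operatorname{tr}(\nabla_Xf\,dX+\nabla_Yf\,dY)$, and put
$$
E_Lf=\nabla_Xf\,X+\nabla_Yf\,Y,\qquad E_Rf=X\nabla_Xf+Y\nabla_Yf.
$$
Let $R_+$ send a matrix to its strictly upper triangular part plus half its diagonal. By the formula for the standard bracket in [GSV22b, §3.2], the vector field $\{f,\cdot\}$ is
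$$
\begin{aligned}
\dot X&=X\,R_+(E_Lf)-R_+(E_Rf)\,X,\\
\dot Y&=Y\,(R_+-1)(E_Lf)-(R_+-1)(E_Rf)\,Y.
\end{aligned}\tag{5.1}
$$

Let $\Omega\subseteq D^\circ$ be the set on which $PQ$ has no negative real eigenvalue. It is nonempty and open in the classical topology, hence Zariski dense. On $\Omega$ consider $f=\frac12\operatorname{tr}(\log PQ)^2$. Put
$$
\Lambda=\log PQ,\qquad\Gamma=(PQ)^{-1}\Lambda,\qquad\Lambda'=Q\Gamma P=Q\Lambda Q^{-1}.
$$
Write $\iota_I,\iota_J$ for the coordinate inclusions of $\mathbb C^2$, and $\pi_I,\pi_J$ for the projections. Then
$$
\nabla_Xf=-X^{-1}\iota_IQ\Gamma\pi_JX^{-1},\qquad\nabla_Yf=\iota_J\Gamma P\pi_I .
$$
Hence $E_Lf=\alpha_++\alpha_-$ and $E_Rf=\beta_++\beta_-$, where
$$
\begin{aligned}
\alpha_+&=(\iota_J\Lambda-X^{-1}\iota_IQ\Gamma)\pi_J, & \alpha_-&=\iota_J(\Gamma P\pi_IY-\Lambda\pi_J),\\
\beta_+&=\iota_I(\Lambda'\pi_I-Q\Gamma\pi_JX^{-1}), & \beta_-&=(Y\iota_J\Gamma P-\iota_I\Lambda')\pi_I .
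\end{aligned}
$$
The products $\pi_J\alpha_+$, $\alpha_-\iota_J$, $\beta_+\iota_I$, and $\pi_I\beta_-$ vanish. So $\alpha_+,\beta_+$ are strictly upper triangular, and $\alpha_-,\beta_-$ are strictly lower triangular. Thus (5.1) becomes
$$
\begin{aligned}
\dot X&=X\alpha_+-\beta_+X=X\,\iota_J\Lambda\pi_J-\iota_I\Lambda'\pi_I\,X,\\
\dot Y&=-Y\alpha_-+\beta_-Y=Y\,\iota_J\Lambda\pi_J-\iota_I\Lambda'\pi_I\,Y .
\end{aligned}
$$

The middle expressions show that the lower left minors $g_{i1}$ and the upper right minors $h_{1j}$ are constant along the flow. The last expressions give
$$
\dot P=P\Lambda'-\Lambda P=0,\qquad\dot Q=Q\Lambda-\Lambda'Q=0.
$$
So $\Lambda$ and $\Lambda'$ are constant, and the flow exists in $\Omega$ for all times. Since $e^\Lambda=PQ$ and $e^{\Lambda'}=QP$, its time-one map is $\psi$.

By Zariski density, $\psi$ is Poisson and fixes $P$, $Q$, and the frozen minors on all of $D^\circ$. It fixes the $c_r$ because $\det G=\det H$. Its inverse is $(X,Y)\mapsto(GXH^{-1},GYH^{-1})$. ∎

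*Proof of Theorem 1.2.* By Proposition 5.1, each $\Sigma_n\circ\psi^m$ defines a regular, complete, compatible structure on $D^\circ$ with the frozen variables of $\Sigma_n$. Since we may apply powers of $\psi$ to any equality of algebras, it suffices to show that $\varphi_{11}\circ\psi^m\notin\mathcal A(\Sigma_n)$ for $m\ge1$.

The map $\psi^m$ fixes $\det X$ and replaces $U$ by $H^{-m}UH^m$. Therefore
$$
\varphi_{11}\circ\psi^m=\pm(\det X)^{n-1}(\det H)^{-m}\,\Delta_U(H^me_n). \tag{5.2}
$$

We evaluate at $(X,Y_z)$, where $\det H$ has order $0$. For $x\in\operatorname{span}(e_{n-1},e_n)$, we have $Hx=\iota_J\pi_J\Pi U_zx$ with $\Pi=X^{-1}\iota_I\pi_IX$. Put
$$
q=\iota_J\pi_J\Pi u_1=q'e_{n-1}+q''e_n,\qquad\kappa=w_1^*(e_{n-1}).
$$
By (4.1),
$$
He_n=q,\qquad He_{n-1}=z^{-1}\kappa q+O(1).
$$
Induction on $m$ gives
$$
H^me_n=z^{1-m}\big((\kappa q')^{m-1}q+O(z)\big).
$$

Generically, $\kappa\ne0$ and $e_{n-1}$ is good. Also $q'\ne0$ generically, because $\Pi$ ranges over all idempotents of rank two, and these span the space of $n\times n$ matrices. Since $e_n\in K$, the vector $q$ is then good.

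By Lemma 4.2, the function (5.2) has order $n(1-m)+2-n=2-mn<0$. By Corollary 3.4, it does not lie in $\mathcal A(\Sigma_n)$. ∎

## 6. Final Observations

We transfer Theorem 1.2 to the dual group and record what remains open.

### 6.1. The Dual Group

Let $GL_n^\dagger$ be $GL_n$ with the bracket pushed forward from the double along $(X,Y)\mapsto X^{-1}Y$. It carries a regular, complete, compatible generalized cluster structure [GSV16, GSV18]; see also [GV23]. Up to signs, its initial variables are $\det\Phi_{kl}(U)$, the $h_{ij}(U)$ with $2\le i\le j\le n$, $\det U$, and the $c_r(1,U)$. The $c_r$ and the trailing principal minors $h_{ii}(U)$ are frozen. The quiver again contains the triangle (2.3).

**Theorem 6.1.** *Let $n\ge4$. The open subset of $GL_n^\dagger$ on which the trailing principal minors do not vanish carries infinitely many pairwise inequivalent regular, complete, compatible generalized cluster structures with these frozen variables.*

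*Proof.* Put $H=\operatorname{diag}(1_{n-2},U_J^J)$ and $\psi^\dagger(U)=H^{-1}UH$. This map fixes $U_J^J$ and all frozen variables, and it is an automorphism of the open set.

Let $\Lambda=\log U_J^J$, $\Gamma=(U_J^J)^{-1}\Lambda$, and $f=\frac12\operatorname{tr}\Lambda^2$. As a function on the double, $f$ satisfies $E_Rf=0$ and $E_Lf=\alpha_++\alpha_-$, where
$$
\alpha_+=(\iota_J\Lambda-U\iota_J\Gamma)\pi_J,\qquad\alpha_-=\iota_J(\Gamma\pi_JU-\Lambda\pi_J)
$$
are strictly upper and strictly lower triangular. Now (5.1) gives
$$
\dot U=-\alpha_+U-U\alpha_-=[U,\iota_J\Lambda\pi_J].
$$
The time-one map is $\psi^\dagger$, which is therefore Poisson.

Corollary 3.4 holds for this seed with the same proof. The point $U_z$ satisfies its hypotheses. The only condition not covered by Lemma 4.1 is $h_{ij}(C_0)\ne0$. Up to sign, this minor is the determinant of $e_1,\dots,e_{i-1}$ together with the vectors (4.2) for $k=j-i$ and $l=n-j+1$. The latter vectors are independent and do not involve $e_1,\dots,e_{i-1}$, so the determinant is generically nonzero.

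The proof of Theorem 1.2 now applies with $\Pi=1$, since $u_1$ generically has a nonzero $e_{n-1}$-coordinate. ∎

### 6.2. Open Questions

Pulling back $\bar\Sigma_n$ along $\tau$ gives a fourth seed $\bar\Sigma_n^\tau$. Theorem 1.1 and its image under $\tau$ separate five of the six pairs among the four seeds. We have not decided the last pair.

**Question 6.2.** Are $\bar\Sigma_n$ and $\bar\Sigma_n^\tau$ inequivalent for all $n\ge4$?

Our method would require a seed equivalent to $\bar\Sigma_n$ that contains a triangle such as (2.3).

The structures of Theorem 1.2 are defined on $D^\circ$, because $\psi$ involves inverses of frozen minors.

**Question 6.3.** Can their cluster variables be rescaled by Laurent monomials in the frozen minors so as to give complete structures on all of $D(GL_n)$?
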